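\documentclass[12pt,a4paper]{amsart}
\usepackage[cm,headings]{fullpage}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\underline n}
\newcommand{\Hc}{\mathcal H}
\newcommand{\tL}{\widetilde L}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Absolute toral ranks and $\mathbb Z$-gradings of modular simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Premet and Strade asked for the absolute toral rank of every finite-dimensional simple Lie
algebra over an algebraically closed field of characteristic $p>3$. We solve this problem.
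For a Hamiltonian algebra of the first type, the answer depends on the defining form only
through the rank of its cohomology class. We also show that every such simple Lie algebra
has a nontrivial $\mathbb Z$-grading.
\end{abstract}

\maketitle

\section*{Introduction}

Our aim is to compute the absolute toral rank $TR(L)$ of every finite-dimensional simple Lie
algebra $L$ over an algebraically closed field of characteristic $p>3$. This is the largest
dimension of a torus in the $p$-envelope of $L$ in $\Der L$.

The classification of simple Lie algebras, completed in \cite{PS4}, proceeds by induction on
this invariant, but it does not give its value for each algebra on the final list. Premet and
Strade put that question among the open problems at the end of their survey \cite{PS2}. The
difficulty lies in the nongraded Hamiltonian algebras, which form continuous families
classified by Skryabin \cite{Sk}.

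Several cases are known. Tori in the restricted algebras of Cartan type were described by
Demushkin \cite{D1,D2}. Large tori for the Witt algebras go back to Ree \cite{R}; see
\cite[Chapter 7]{St} for the graded algebras. The algebras with $TR(L)=2$ were found in
\cite{PS1}. The closest earlier work is that of Benkart, Kostrikin and Kuznetsov \cite{BKK}.
They treated Hamiltonian forms whose cohomology class is nondegenerate, and identified the
resulting algebras with Block algebras.

Here we treat arbitrary forms. Let $L$ be a Hamiltonian algebra in $2r$ variables whose heights
add up to $N$. If its form is of the first type and has cohomology class of rank $2k$, then
\[
TR(L)=N-r+k .
\]
If the form is of the second type, then $TR(L)=N-r+1$. The graded algebras have $k=0$, and those
of \cite{BKK} have $k=r$. The new cases are $0<k<r$, and the second type with $r>1$. We include
proofs for the other nonclassical series so that the table in Theorem \ref{main} is complete,
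but claim no novelty for them.

The method resembles that of Zusmanovich's paper \cite{Z}, which builds on an isomorphism of
Kuznetsov \cite{K}. There the Zassenhaus algebra is rewritten as the algebra of multiples of a
derivation $\partial\otimes 1+x^{p-1}\otimes D$. The term of top degree gives a new presentation
of the same algebra, adapted to a torus, and cohomology is then computed on the invariants of
that torus. Both steps have analogues here in several variables. Adding terms of top degree to the coordinate
frame produces large tori, and the added terms can be chosen to fit any given form. Computing de
Rham cohomology on the invariants of a torus shows that there are no larger ones.

The paper is arranged as follows. \S 1 fixes notation and recalls the classification. In \S 2
we prove a known criterion for equivalence of forms, in the version we need. The tori are
constructed in \S 3, the upper bounds are proved in \S 4, and the results are collected in \S 5.
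In \S 6 we use the same criterion to answer another question from \cite{PS2}: every simple Lie
algebra as above has a nontrivial $\mathbb Z$-grading (Theorem \ref{grading}).

\section{Preliminaries}

The ground field $F$ is algebraically closed of characteristic $p>3$, and all Lie algebras are
finite-dimensional. The standard facts recalled here can be found in \cite{St}. For a Lie algebra
$S$ of linear operators, $S_p$ denotes the restricted Lie algebra it generates.

Let $\n=(n_1,\dots,n_m)$ and $N=n_1+\dots+n_m$. The divided powers algebra $A=O(m;\n)$ has basis
$x_1^{(a_1)}\cdots x_m^{(a_m)}$, $0\le a_i<p^{n_i}$. Let $\m$ be its maximal ideal. The $N$ elements
$x_i^{(p^l)}$, $0\le l<n_i$, form a basis of $\m/\m^2$, and $\m^2$ is closed under divided powers. Put
\[
W=W(m;\n)=\bigoplus_i A\partial_i,\qquad W_0=\m W .
\]
The algebra $A$ has no nonzero proper $W$-invariant ideals. Inside $\Der A$ we have
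\[
W_p=W\oplus\langle\, \partial_i^{p^l}\mid 1\le l<n_i \,\rangle .
\]
Thus $\dim W_p/W=N-m$, the subalgebra $W_0$ is restricted, and $W_p/W_0\simeq(\m/\m^2)^*$.

Let $\Omega=A\otimes\Lambda V$ be the de Rham complex, where $V=\langle dx_1,\dots,dx_m\rangle$. We
write $\omega(0)\in\Lambda V$ for the reduction of a form modulo $\m$. The Lie derivative
$\omega\mapsto z\cdot\omega$ is a restricted representation of $W_p$ which commutes with $d$. Put
\[
\xi_{i,l}=x_i^{(p^l-1)}dx_i\quad(0\le l\le n_i),\qquad \xi_i=\xi_{i,n_i}.
\]
These forms are closed, and they are exact for $l<n_i$. The cohomology $\Hc^*$ of $\Omega$ is the
exterior algebra on the classes $[\xi_1],\dots,[\xi_m]$. By Cartan's formula $W$ acts trivially on
it, hence so does $W_p$.

A substitution
\begin{equation}\label{adm}
x_i\mapsto\varphi(x_i)\in\langle\, x_j^{(p^l)}\mid n_j-l\ge n_i\,\rangle+\m^2
\end{equation}
with invertible linear part extends, compatibly with divided powers, to automorphisms of $A$, $W$
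and $\Omega$. These automorphisms are called \emph{admissible}.

For a closed $1$-form $\zeta$ put $d_\zeta=d+\zeta\wedge{}$. We call a pair $(\omega,\zeta)$
\begin{itemize}
\item a \emph{volume structure} if $m\ge3$, $\omega\in\Omega^m$ and $\omega(0)\ne0$;
\item a \emph{Hamiltonian structure} if $m=2r$, $\omega\in\Omega^2$, $d_\zeta\omega=0$ and
$\omega(0)$ is nondegenerate.
\end{itemize}
In both cases put
\[
\tL=\{D\in W\mid D\cdot\omega+\zeta(D)\omega=0\}.
\]
In the literature the pair is written as a single form $u\omega$, where $u$ is a divided power
series with $u^{-1}du=\zeta$.

A \emph{gauge transformation} $(\omega,\zeta)\mapsto(g\omega,\zeta-g^{-1}dg)$, $g\in1+\m$, changes
neither $\tL$ nor $\omega(0)$. A structure is of the \emph{first type} if $\zeta$ can be made zero in
this way, and then we always take $\zeta=0$. Otherwise it is of the \emph{second type}. Structures
related by admissible automorphisms and gauge transformations are called \emph{equivalent}.

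Finally, for $m=2r+1\ge3$ we have the \emph{contact form} $\omega=dx_m+\sum_{i=1}^r x_i\,dx_{i+r}$,
and we put $\tL=\{D\in W\mid D\cdot\omega\in A\omega\}$.

\begin{theorem}[{\cite{PS4} and \cite[Chapter 6]{St}}]\label{class}
Every simple Lie algebra is isomorphic to a classical algebra, a Witt algebra $W(m;\n)$, a Melikian
algebra (if $p=5$), or the second derived algebra $L$ of one of the algebras $\tL$ above.
\end{theorem}

In the last case $L$ is called special, Hamiltonian or contact, respectively. The standard filtration
of $W$ is defined by $\deg x_i=1$, except that $\deg x_m=2$ in the contact case. With respect to it,
\[
X(m;\n)^{(2)}\subseteq gr\,L\subseteq gr\,\tL\subseteq X(m;\n),
\]
where $X(m;\n)$ is the corresponding graded algebra of Cartan type. We use three consequences.
\begin{itemize}
\item $L+W_0=W$.
\item $\tL=L+\tL_+$, where $\tL_+$ is the part of positive filtration degree.
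\item The centralizer of $L$ in $W_p$ is zero. So $TR(L)$ is the largest dimension of a torus in
$L_p\subseteq W_p$.
\end{itemize}

Let $\rho$ be a representation of $W$ whose restriction to $W_0$ is restricted. Then
\begin{equation}\label{trans}
\rho(W)_p=\rho(L)_p+\rho(W_0).
\end{equation}
Indeed, the right side equals the Lie algebra $\rho(L)_p+\rho(W)$. It is a sum of two restricted
subalgebras, so it is restricted by Jacobson's formula.

The type of a structure is detected by the following invariant. For a closed form
$\zeta=\sum f_i\,dx_i$ the operators $\partial_i+f_i$ commute. Jacobson's formula gives
\[
\kappa_i(\zeta):=(\partial_i+f_i)^{p^{n_i}}=\sum_{l=0}^{n_i}\bigl(\partial_i^{p^l-1}f_i\bigr)^{p^{n_i-l}} .
\]
This function commutes with all $\partial_j+f_j$, so it is a constant. We get an additive map
$\kappa=(\kappa_1,\dots,\kappa_m)$ from closed $1$-forms to $F^m$. For constants $b_{j,l}$,
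\begin{equation}\label{kappa}
\kappa_i\Bigl(\sum_{j,l} b_{j,l}\,\xi_{j,l}\Bigr)=\sum_l b_{i,l}^{\,p^{n_i-l}} .
\end{equation}

\begin{lemma}\label{curv}
Let $\zeta$ be a closed $1$-form.
\begin{enumerate}
\item $\kappa(\zeta)=0$ if and only if $\zeta=g^{-1}dg$ for some $g\in1+\m$.
\item If $\kappa(\zeta)\ne0$, then the complex $(\Omega,d_\zeta)$ is exact.
\item If $\kappa(\zeta)\ne0$, then gauge transformations and an admissible automorphism take
$\zeta$ to $\xi_l$ for some $l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\zeta=g^{-1}dg$, then $\partial_i+f_i=g^{-1}\circ\partial_i\circ g$, so $\kappa(\zeta)=0$.
Conversely, if $\kappa(\zeta)=0$, the commuting nilpotent operators $\partial_i+f_i$ annihilate some
$h\ne0$. The ideal $Ah$ is $W$-invariant, so $h$ is invertible. Take $g=h(0)h^{-1}$.

(2) The operator $d_\zeta\iota_{\partial_i}+\iota_{\partial_i}d_\zeta=\partial_i+f_i$ is invertible
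for some $i$.

(3) By (1) and \eqref{kappa}, $\zeta$ is gauge equivalent to $du$ for a nonzero $u=\sum b_ix_i$.
Among the indices with $b_l\ne0$ choose one with $n_l$ minimal. The substitution $x_l\mapsto u$ is
admissible, and its inverse takes $du$ to $dx_l$. Finally, $\kappa(dx_l)=\kappa(\xi_l)$.
\end{proof}

\begin{lemma}\label{inside}
\hfill
\begin{enumerate}
\item Every torus of $\tL_p$ lies in $L_p$.
\item Let $(\omega,\zeta)$ be a volume or Hamiltonian structure. If a torus $T\subseteq W_p$
annihilates $\omega$ and $\zeta$, then $T\subseteq L_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The quotient $\tL_p/L_p$ is a homomorphic image of $(\tL_+)_p$, which consists of nilpotent
operators.

(2) Let $W$ act on $\Omega$ by $\rho(D)\eta=D\cdot\eta+\zeta(D)\eta$. Every operator in $\rho(W)_p$ has
the form $\eta\mapsto z\cdot\eta+f\eta$ with $z\in W_p$ and $f\in A$, and every $z$ occurs. These
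operators commute with $d_\zeta$, which means that $df=z\cdot\zeta$. In particular, for $D\in W_0$ the
operator $\rho(D)^p-\rho(D^p)$ is a constant. It acts by zero on $A/\m$, so it vanishes, and
\eqref{trans} applies to $\rho$.

Let $t\in T$. The operator $\eta\mapsto t\cdot\eta$ lies in $\rho(W)_p$. This is clear if $\zeta=0$.
For the second type it holds up to an additive constant, since $t\cdot\zeta=0$, and $\rho(W)_p$
contains a nonzero constant $\rho(\partial_i)^{p^{n_i}}=\kappa_i(\zeta)$.

By \eqref{trans}, this operator equals $a+\rho(D)$ with $a\in\rho(L)_p$ and $D\in W_0$. Both $t$ and
$a$ annihilate $\omega$, so $D\in\tL$. Hence $T\subseteq\tL_p$, and (1) applies.
\end{proof}

\section{Equivalence of structures}

The next statement belongs to the classification of forms by Wilson \cite{Wil} and Skryabin
\cite{Sk}. Everything below depends on its exact formulation, so we include a proof.

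\begin{proposition}\label{moser}
Let $(\omega,\zeta)$ and $(\omega',\zeta)$ be two volume structures or two Hamiltonian structures with
$\omega(0)=\omega'(0)$. If they are of the first type, assume also that $[\omega]=[\omega']$. Then they
are equivalent.
\end{proposition}

\begin{proof}
By Lemma \ref{curv} we may assume that $\zeta=0$ or $\zeta=\xi_l$. Grade $\Omega$ by
$\deg x_i=\deg dx_i=1$. Let $\omega\in\Omega^j$, and let $\eta$ be the lowest homogeneous component of
$\omega'-\omega$. It is closed, of some degree $s>j$. It suffices to replace $(\omega,\zeta)$ by an
equivalent structure with the same $\zeta$ whose form is $\omega+\eta$ up to terms of degree $>s$. For
the first type we must also keep $[\omega]$ unchanged.

\emph{Step 1: $\eta$ is exact.} This always holds for the first type. Write $\eta=d\beta$ with
$\beta$ homogeneous. The coefficients of $\beta$ have degree at least $2$. So a monomial of $\beta$
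outside $\m^2\Omega$ is a multiple of $x_i^{(p^a)}dx_b\wedge\sigma$, with $a\ge1$ and
$\sigma\in\Lambda V$. If it contains $dx_i$, it is closed and may be dropped. Otherwise it is congruent
to $-x_b\,\xi_{i,a}\wedge\sigma$ modulo exact forms. Thus we may assume that $\beta\in\m^2\Omega$.

Define $D\in\m^2W$ by $\iota_D\omega(0)=\beta$. The substitution $\varphi(x_i)=x_i+D(x_i)$ is
admissible, and $\varphi(\omega)=\omega+\eta$ up to terms of degree $>s$. Since $\m^2$ is closed under
divided powers,
\[
\varphi(\xi_i)=\xi_i+dh_i,\qquad h_i=\sum_{a=1}^{p^{n_i}}x_i^{(p^{n_i}-a)}D(x_i)^{(a)}\in\m^2 .
\]
So $\varphi$ acts trivially on $\Hc^*$, which settles the first type. For the second type, the gauge
transformation with $g=\sum_{a\ge0}h_l^{(a)}\in A$ restores $\zeta$. All terms of $h_l$ have degree
$>s-j$, so it changes the form only in degrees $>s$.

\emph{Step 2: reduction to Step 1 when $\zeta=\xi_l$.} Setting $x_l=0$ and $dx_l=0$ gives a
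degree-preserving map from $(\Omega,d_\zeta)$ to the ordinary de Rham complex of the other variables.
By Lemma \ref{curv}(2) it takes $\omega'-\omega$, and hence $\eta$, to an exact form. Therefore $\eta$
is cohomologous to a sum of forms $\xi_l\wedge\gamma$ of degree $s$, where each $\gamma$ is a scalar
multiple of a product of $j-1\ge1$ of the $\xi_i$. We show that any such form can be added to $\omega$.

Let $\xi_i$ be a factor of $\gamma$, and put $J=Ax_i^{(p^{n_i}-1)}\subseteq\m^2$. The ideal of $\Omega$
generated by $J$ and $dJ$ has square zero, and $f^{(a)}=0$ for $f\in J$ and $a\ge2$. Define $D\in JW$ by
$\iota_D\omega=\gamma$. The admissible substitution $x_a\mapsto x_a+D(x_a)$ then acts on $\Omega$ as
$1+D$. After the gauge transformation with $g=1+\zeta(D)$, we recover $\zeta$ and obtain the form
\[
\omega+D\cdot\omega+\zeta(D)\omega=\omega+d_\zeta\gamma=\omega+\xi_l\wedge\gamma. \qedhere
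\]
\end{proof}

\section{Commuting frames and their tori}

Identify $V$ and $\Hc^1$ with $F^m$ by means of the bases $dx_i$ and $[\xi_i]$. Let $\Fr$ raise all
coordinates to the $p$th power. For a linear map $P\colon V\to\Hc^1$ and $\lambda\in V$ put
\[
\Theta(\lambda)=\sum_i\lambda_i\,dx_i+\sum_{i:\,n_i>1}\lambda_i\,\xi_{i,n_i-1}+\sum_iP(\lambda)_i\,\xi_i .
\]
This is a closed form with value $\lambda$ at the origin and with class $P(\lambda)$. The last sum is
our analogue of the term of top degree in \cite{K,Z}. The middle sum affects neither the value nor the
class, but it is needed to keep the torus large when $P$ is singular. By \eqref{kappa},
\begin{equation}\label{PQ}
\kappa(\Theta(\lambda))=P(\lambda)+Q(\lambda),\qquad
Q(\lambda)_i=\begin{cases}\lambda_i^p,& n_i=1,\\ \lambda_i^p+\lambda_i^{p^{n_i}},& n_i>1.\end{cases}
\end{equation}

\begin{proposition}\label{frame}
Suppose that $F^m=\Fr(\ker P)\oplus\im P$, and let $e=\dim\ker P$. Then $W_p$ contains a torus $T$ of
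dimension $N-e$ with the following properties. It annihilates every form $\Theta(\lambda)$, and it
annihilates every $y\in A$ such that $dy=\Theta(\lambda)$ for some $\lambda$.
\end{proposition}

\begin{proof}
The closed forms $\Theta(dx_i)$ are an $A$-basis of $\Omega^1$. The dual basis $D_1,\dots,D_m$ of $W$
consists of commuting derivations which annihilate these forms. Let $T$ be the maximal torus of the
abelian restricted algebra they generate. It lies in the span of the $D_i^{p^l}$ with $l\ge1$. If
$dy=\Theta(\lambda)$, then each $D_i(y)$ is a constant, so $T$ annihilates $y$.

It remains to find $\dim T$. The weights of $T$ on $A$ correspond bijectively to the joint eigenvalues
of $D_1,\dots,D_m$. A joint eigenvector $g$ with eigenvalue $\lambda$ satisfies $dg=g\Theta(\lambda)$.
It is invertible, because $Ag$ is $W$-invariant. So the weights form a group. As $T$ acts faithfully,
this group has order $p^{\dim T}$. By Lemma \ref{curv}(1), this is the number of solutions of
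\begin{equation}\label{system}
P(\lambda)+Q(\lambda)=0 .
\end{equation}

The leading form of the $i$th equation is $\lambda_i^{p^{n_i}}$, so there are $p^N$ solutions counted
with multiplicity. The equations are additive, so all solutions have the same multiplicity as
$\lambda=0$.

Choose a basis $\ell_1,\dots,\ell_m$ of linear functions on $F^m$ whose last $e$ members vanish on
$\im P$, and apply them to \eqref{system}. The lowest forms of the resulting equations are
$\ell_i(P\lambda)$ for $i\le m-e$, of degree $1$, and $\ell_i(\Fr\lambda)$ for $i>m-e$, of degree $p$. A
common zero of these forms satisfies $\lambda\in\ker P$ and $\Fr\lambda\in\im P$, so it is $0$.
Therefore the multiplicity is the product $p^e$ of their degrees, and there are $p^{N-e}$ solutions.
\end{proof}

To fit this torus to a Hamiltonian form we need a fact from linear algebra.

\begin{lemma}\label{iso}
In a symplectic space of dimension $2r$, every subspace $I$ of dimension at least $r$ has an isotropic
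complement.
\end{lemma}

\begin{proof}
Put $I_0=I\cap I^\perp$, and write $I=I_0\oplus I_1$ and $I^\perp=I_0\oplus I_2$. The space is the
orthogonal sum of the symplectic subspaces $I_1$, $I_2$ and $I_0\oplus I_0'$, for some isotropic $I_0'$.
Since $\dim I_2\le\dim I_1$, there is a linear map $I_2\to I_1$ which reverses the sign of the form.
The sum of its graph and $I_0'$ is the required complement.
\end{proof}

For a Hamiltonian structure of the first type, let $2k$ be the rank of the class
$[\omega]\in\Hc^2=\Lambda^2\Hc^1$. Thus $0\le k\le r$. For each algebra of Cartan type define
\begin{equation}\label{tau}
\tau(L)=\begin{cases}
N,&\text{Witt},\\
N-1,&\text{special of the first type with }[\omega]=0,\\
N,&\text{any other special},\\
N-r+k,&\text{Hamiltonian of the first type},\\
N-r+1,&\text{Hamiltonian of the second type},\\
N-r,&\text{contact}.
\end{cases}
\end{equation}

\begin{proposition}\label{lower}
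$TR(L)\ge\tau(L)$.
\end{proposition}

\begin{proof}
For the Witt algebras apply Proposition \ref{frame} with $P=1$. In the special and Hamiltonian cases we
choose $P$ with $N-e=\tau(L)$, and build a $T$-invariant structure $(\omega',\zeta')$ with
\[
\omega'(0)=\omega(0),\qquad \kappa(\zeta')=\kappa(\zeta).
\]
For the first type we shall also have $\zeta'=0$ and $[\omega']=[\omega]$. By Lemma \ref{curv}(1) and
Proposition \ref{moser}, this structure is equivalent to $(\omega,\zeta)$. Lemma \ref{inside} then gives
the bound.

\emph{Special algebras.} We may assume that $\omega(0)=dx_1\wedge\dots\wedge dx_m$. Take
$\omega'=\Theta(dx_1)\wedge\dots\wedge\Theta(dx_m)$. For the first type, write
$[\omega]=c\,[\xi_1\wedge\dots\wedge\xi_m]$ and take $P=\operatorname{diag}(c,1,\dots,1)$. For the second
type take $P=1$. The map $P+Q\colon F^m\to F^m$ is finite, hence surjective, so by \eqref{PQ} we can take
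$\zeta'=\Theta(\lambda)$ for a suitable $\lambda$.

\emph{Hamiltonian algebras of the first type.} Give $V$ the symplectic form inverse to $\omega(0)$.
Choose linearly independent $h_1,\dots,h_r,h'_1,\dots,h'_k\in\Hc^1$ such that
$[\omega]=\sum_{i\le k}h_i\wedge h_i'$, and let $I$ be their span. By Lemma \ref{iso}, $\Fr^{-1}(I)$ has an
isotropic complement $Z$, of dimension $r-k$. Choose a basis of $V$ such that
\[
\omega(0)=\sum_{i=1}^r v_i\wedge w_i,\qquad Z=\langle w_{k+1},\dots,w_r\rangle .
\]
Put $P(v_i)=h_i$ for all $i$, $P(w_i)=h_i'$ for $i\le k$, and $P(Z)=0$. Then Proposition \ref{frame} applies
with $e=r-k$, and $\omega'=\sum_i\Theta(v_i)\wedge\Theta(w_i)$ has the required value and class.

\emph{Hamiltonian algebras of the second type.} Choose $v_1\ne0$ such that
$h=\kappa(\zeta)-Q(v_1)$ is nonzero. In a Lagrangian subspace through $v_1$ choose a hyperplane $Z$
containing neither $v_1$ nor $\Fr^{-1}(h)$. Extend $v_1$ to a basis of $V$ such that
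\[
\omega(0)=\sum_{i=1}^r v_i\wedge w_i,\qquad Z=\langle v_2,\dots,v_r\rangle .
\]
Choose $P$ with kernel $Z$, with $P(v_1)=h$, and with image complementary to $\Fr(Z)$. Then $e=r-1$. For
$i\ge2$ the form $\Theta(v_i)$ is exact, say $\Theta(v_i)=dy_i$ with $y_i\in\m$. Put
\[
\zeta'=\Theta(v_1),\qquad \omega'=d_{\zeta'}\Bigl(\Theta(w_1)+\sum_{i\ge2}y_i\,\Theta(w_i)\Bigr).
\]
Both forms are $T$-invariant. We have $\omega'(0)=\omega(0)$, and $\kappa(\zeta')=\kappa(\zeta)$ by
\eqref{PQ}.

\emph{Contact algebras.} Apply Proposition \ref{frame} to the single variable $x_m$, with $P=1$. We get a
function $g\in1+\m$ of $x_m$ such that the restricted algebra generated by $D=g^{-1}\partial_m$ contains a
torus $T_1$ of dimension $n_m$. Put $\sigma=\sum_{i\le r}x_i\,dx_{i+r}$. The admissible substitution
$x_i\mapsto g^{-1}x_i$, $i\le r$, allows us to replace the contact form by $g\,dx_m+\sigma$.

Let $A'$ be the divided powers algebra in the first $2r$ variables. For $f\in A'$ define a vector field
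$X_f$ in these variables by $\iota_{X_f}d\sigma=-df$. The derivations
\[
X_f+(f-\sigma(X_f))D
\]
annihilate $g\,dx_m+\sigma$ and commute with $D$, and $f=1$ gives $D$ itself. Let $R\subseteq\tL_p$ be the
restricted algebra they generate. Its action on $A'$ has the central torus $T_1$ in its kernel. By the
Hamiltonian case with $k=0$, the image contains a torus of dimension $N-n_m-r$. Tori lift along
surjections of restricted Lie algebras, so $R$ contains a torus of dimension $N-r$. It lies in $L_p$ by
Lemma \ref{inside}(1).
\end{proof}

\section{Forms invariant under a torus}

Let $L$ be of Cartan type. We first move a torus away from $W_0$, using Winter's toral switching
\cite{Win}.

\begin{lemma}\label{free}
There is a torus $T\subseteq L_p$ of dimension $TR(L)$ with $T\cap W_0=0$.
\end{lemma}

\begin{proof}
Among the tori of dimension $TR(L)$ choose $T$ so that $T_0=T\cap W_0$ has least dimension. Suppose that
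$T_0\ne0$. An element of $W_0$ acting trivially on $\m/\m^2$ is nilpotent, so $T_0$ acts nontrivially on
$W_p/W_0$. By \eqref{trans}, $L_p$ maps onto this quotient. Hence there is a root vector
$v\in L_p\setminus W_0$ for $T$ whose root $\alpha$ does not vanish on $T_0$. Choose $t\in T_0$ with
$t^p=t$ and $\alpha(t)=1$.

The elements $v^{p^i}$, $i\ge1$, centralize $T$. As $T$ is maximal, $v^{p^a}\in T$ for some $a\ge1$. This
element commutes with $v$, so it lies in $\ker\alpha$. Put
\[
t'=t-(v+v^p+\dots+v^{p^{a-1}}).
\]
Then $t'$ centralizes $\ker\alpha$ and $[t',v]=v$. Jacobson's formula gives $(t')^p=t'-v^{p^a}$. So
$T'=\ker\alpha\oplus Ft'$ is a torus of the same dimension as $T$.

In $W_p/W_0$ the images of $\ker\alpha$ and $T$ coincide, and they have $T_0$-weight zero. The image of
$t'$ has a nonzero component of nonzero weight, namely the image of $-v$. Thus $T'$ has a larger image
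than $T$, contrary to the choice of $T$.
\end{proof}

\begin{proposition}\label{upper}
$TR(L)\le\tau(L)$.
\end{proposition}

\begin{proof}
Take $T$ as in Lemma \ref{free} and put $E=T\cap W$. Then $E$ embeds in $W/W_0=V^*$, and
\begin{equation}\label{bound}
TR(L)\le N-m+\dim E .
\end{equation}
In particular $TR(L)\le N$, which settles the cases with $\tau(L)=N$.

The torus $T$ acts semisimply on $\Omega$ and trivially on $\Hc^*$. So every class has an invariant
representative, and every invariant exact form has an invariant primitive. The elements of $E$ commute
and annihilate invariant functions. Therefore the usual formula for $d$ shows that
\begin{equation}\label{vanish}
d\beta \text{ vanishes on } E \text{ for every $T$-invariant form } \beta .
\end{equation}

For a structure of the first type, $\omega$ is $T$-invariant. If it is an exact volume form,
\eqref{vanish} gives $\dim E\le m-1$, as required. If it is Hamiltonian, write
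\[
\omega=\sum_{i=1}^k\theta_i\wedge\theta_i'+d\beta
\]
with invariant $\theta_i$, $\theta_i'$ and $\beta$. By \eqref{vanish}, the restriction of $\omega(0)$ to $E$
has rank at most $2k$. Its radical has dimension at most $2r-\dim E$. Hence $\dim E\le r+k$, and
\eqref{bound} gives $TR(L)\le N-r+k$.

In the remaining cases $T$ preserves $A\omega$. We claim that this module has a $T$-invariant generator.
The weights of invertible weight vectors in $A$ form a subgroup of the character group of $T$. If it were
proper, a nonzero element of $T$ would annihilate all these vectors. That element would map $A$ into
$\m$, and so lie in $W_0$, which is impossible. Now some weight component of $\omega$ generates $A\omega$,
and we multiply it by an invertible function of the opposite weight. So we may assume that $\omega$ is
invariant.

In the contact case $(d\omega)(0)$ has rank $2r$, and it vanishes on $E$ by \eqref{vanish}. Thus
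$\dim E\le r+1$ and $TR(L)\le N-r$.

It remains to treat Hamiltonian structures of the second type with $r\ge2$. Here $\zeta$ is determined by
the equation $d\omega=-\zeta\wedge\omega$, so it is invariant as well. By Lemma \ref{curv}(2),
$\omega=d\beta+\zeta\wedge\beta$, and we may take $\beta$ invariant. Then $\omega(0)$ has rank at most $2$ on
$E$. As above, $\dim E\le r+1$, and $TR(L)\le N-r+1$.
\end{proof}

\section{Absolute toral ranks of simple Lie algebras}

For a classical algebra, $TR(L)$ is the dimension of its standard Cartan subalgebra. Only the Melikian
algebras remain. For them we use two known results.
\begin{itemize}
\item[(a)] In a restricted Lie algebra, the Fitting null components of least dimension are exactly the
centralizers of the tori of maximal dimension \cite{P}.
\item[(b)] Let $L$ be simple. If $C_L(T)$ acts triangulably on $L$ for every torus $T$ of maximal
dimension in $(\ad L)_p$, then $L$ is classical or of Cartan type \cite[Theorem 1.2]{PS3}.
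\end{itemize}

\begin{lemma}\label{mel}
If $p=5$ and $M=M(n_1,n_2)$ is a Melikian algebra, then $TR(M)=n_1+n_2$.
\end{lemma}

\begin{proof}
Let $m=2$. Recall from \cite{St} that $M$ is a free $A$-module of rank $5$ which contains $W$ as a
subalgebra, and that $[D,fv]=D(f)v+f[D,v]$ for $D\in W$. The nonnegative part of its standard grading is
$\m M$, and the negative part $M_-$ has two-dimensional center. Also $\dim M_p/M=N-2$, where
$M_p=(\ad M)_p$. Since $W\subset M$, we have $TR(M)\ge N$.

Take $D_1,D_2$ from the proof of Proposition \ref{frame} with $P=1$. Let $H$ be their joint Fitting null
component in $M$. It is the centralizer in $M$ of a torus of $M_p$. The algebra $A$ has a basis of
invertible joint eigenvectors with distinct eigenvalues, so the map $A\otimes H\to M$ is injective. Thus
$\dim H\le5$. If equality holds, then $gr\,H=M_-$, so the center of $H$ has dimension at most $2$.

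Suppose that $TR(M)>N$. For every torus $T$ of maximal dimension, $T\cap M$ is then a central subspace
of $C_M(T)$ of dimension at least $3$. By (b) one of these centralizers is nonabelian, so it has dimension
at least $5$. Note that $M_p/M$ is a trivial module. So (a) implies that $\dim H=5$ and that $H=C_M(T)$
for some torus $T$ of maximal dimension. This contradicts the bound on the center of $H$.
\end{proof}

Theorem \ref{class}, Propositions \ref{lower} and \ref{upper}, and Lemma \ref{mel} give the solution of the
problem.

\begin{theorem}\label{main}
Over an algebraically closed field of characteristic $p>3$, the absolute toral ranks of the nonclassical
finite-dimensional simple Lie algebras are as follows. Here $N=\sum n_i$.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l}
L & TR(L)\\ \hline
\text{Witt} & N\\
\text{special of the first type with exact volume form} & N-1\\
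\text{any other special} & N\\
\text{Hamiltonian in $2r$ variables, first type, $[\omega]$ of rank $2k$} & N-r+k\\
\text{Hamiltonian in $2r$ variables, second type} & N-r+1\\
\text{contact in $2r+1$ variables} & N-r\\
\text{Melikian} & N
\end{array}
\]
\end{theorem}

\begin{corollary}
Every simple Lie algebra $L$ satisfies $\dim L\le p^{2\,TR(L)}-2$. Equality holds exactly for the
restricted Hamiltonian algebras $H(2r;\underline1)^{(2)}$.
\end{corollary}

\begin{proof}
Hamiltonian and contact algebras have dimension at most $p^N$, and the table gives $N\le2\,TR(L)$ for them.
Equality occurs only for the first type with $k=0$ and $N=2r$. By Proposition \ref{moser} this is
$H(2r;\underline1)^{(2)}$, of dimension $p^{2r}-2$.

The Witt, special and Melikian algebras have dimensions at most $mp^N$, $(m-1)p^N$ and $5^{N+1}$
respectively, so the inequality is strict for them. It is also strict for the classical algebras, by
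inspection.
\end{proof}

\begin{remark}
For $TR(L)=2$ the table returns the list of \cite{PS1}. For $TR(L)=3$, the Hamiltonian algebras of the
first type are those with
\[
(r,N,k)=(1,3,1),\ (1,4,0),\ (2,4,1),\ (2,5,0),\ (3,6,0),
\]
and those of the second type have $(r,N)=(1,3)$ or $(2,4)$.
\end{remark}

\section{Existence of $\mathbb Z$-gradings}

By Proposition \ref{moser}, a Hamiltonian structure of the first type is determined by the two tensors
$\omega(0)$ and $[\omega]$. To make them homogeneous we need a weak version of the linear algebra in
\cite{Sk}, which we prove directly.

A \emph{linked system} consists of the following data.
\begin{itemize}
\item Two finite-dimensional spaces $U$ and $U'$. Each is a direct sum of spaces equipped with descending
flags. The successive quotients of these flags are called \emph{layers}.
\item A matching of the layers of $U$ with those of $U'$, and an identification of matched layers by
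bijections, each semilinear for some power of Frobenius.
\item Tensors $b\in\Lambda^2U$ and $b'\in\Lambda^2U'$. Each of them joins every summand to at most one
summand, possibly itself.
\end{itemize}
Here a tensor \emph{joins} two summands, or two sets of basis vectors, if its corresponding component is
nonzero. A \emph{basis} of the system is a pair of bases of $U$ and $U'$, adapted to the summands and
flags, which induce the same bases in matched layers. We index both bases by one set.

\begin{lemma}\label{blocks}
Every linked system has a basis with a partition into blocks as follows. Each block lies in one layer.
Each of $b$ and $b'$ joins a block to at most one block, and never to itself.
\end{lemma}

\begin{proof}
By elimination, $U$ has an adapted basis $\{e_i\}$ in which $b$ is a sum of terms $e_i\wedge e_{i^*}$ over
disjoint pairs of indices. Filter each layer by the position of the partners $e_{i^*}$. The smallest step
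is spanned by the vectors whose partners lie highest in their flag, then come those with deeper partners,
and the unpaired vectors are added last. Let $\bar U$ be the direct sum of all the resulting graded pieces.
Define $\bar b\in\Lambda^2\bar U$ by the same formula as $b$.

We claim that any bases of the layers adapted to these filtrations lift to an adapted basis of $U$ in which
$b$ has the same matrix as $\bar b$. A change of basis within a graded piece lifts by the same formula. So
consider a change $e_i\mapsto e_i+ce_j$, where $e_j$ lies in an earlier step of the same layer. If $e_i$ is
unpaired, this change preserves $b$. Otherwise we accompany it by $e_{j^*}\mapsto e_{j^*}\pm ce_{i^*}$, with
the sign chosen to preserve $b$. The second change is trivial on the layers, because $e_{i^*}$ lies deeper
than $e_{j^*}$. This proves the claim. Treat $U'$ and $b'$ in the same way.

Each layer now has two filtrations, one from $b$ and one from $b'$. Each of them induces flags on the graded
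pieces of the other. This makes $(\bar U,\bar U',\bar b,\bar b')$ a linked system of the same dimension,
whose layers are the bigraded pieces.

Two filtrations of a space have a common splitting. It follows that adapted bases of the two associated
graded spaces which agree in the bigraded space come from one basis of the original space. Together with the
claim, this shows that every basis of the new system lifts to a basis of the old one with the same matrices.
So it suffices to prove the lemma for the new system.

The number of layers is bounded by the dimension. Repeating the construction, we may therefore assume that
no layer is subdivided. Then we can split the flags so that each tensor joins a layer to at most one layer,
and does so nondegenerately. Take the layers as blocks.

It remains to split the blocks which are joined to themselves. Consider the graph whose vertices are the
layers and whose edges are the joins made by $b$ and $b'$. A component containing a loop is a path with a
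loop at one or both ends. Transport along the path turns these loops into at most two symplectic forms on
its first layer. A space with two alternating forms is a direct sum of two subspaces isotropic for both
\cite{Sc}. Transport this decomposition back along the path, and use the two halves of each layer as blocks.
\end{proof}

\begin{theorem}\label{grading}
Every finite-dimensional simple Lie algebra over an algebraically closed field of characteristic $p>3$ has
a nontrivial $\mathbb Z$-grading. Equivalently, the identity component of its automorphism group is not
unipotent.
\end{theorem}

\begin{proof}
The classical, Witt, contact and Melikian algebras are graded by construction. In the other cases we look for
integers $d_i=\deg x_i$, not all zero, such that $\omega$ is homogeneous and $\zeta$ has degree $0$. Then $L$
is graded, and the grading is nontrivial because $L+W_0=W$. Note that $\deg\xi_i=p^{n_i}d_i$.

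\emph{Special algebras.} We apply Lemma \ref{curv}(3) and Proposition \ref{moser}. For the first type we may
take $\omega=dx_1\wedge\dots\wedge dx_m+c\,\xi_1\wedge\dots\wedge\xi_m$. For the second type we may take
$\omega=dx_1\wedge\dots\wedge dx_m$ and $\zeta=\xi_l$. In both cases there is at most one linear condition on
the $m\ge3$ degrees.

\emph{Hamiltonian algebras of the first type.} Filter $V$ by the subspaces
$V_s=\langle dx_i\mid n_i\ge s\rangle$, and filter $\Hc^1$ likewise. Identify the layers of height $s$ by
$\sum c_i\,dx_i\mapsto\sum c_i^{p^s}[\xi_i]$. With the tensors $\omega(0)$ and $[\omega]$ we get a linked system.

Every basis of this system is the image of the standard one under an admissible automorphism. Indeed, the
linear part of \eqref{adm} can produce any adapted basis of $V$. Adding $c\,x_j^{(p^{n_j-n_i})}$ to
$\varphi(x_i)$, where $n_j>n_i$, leaves the linear part unchanged and adds $c^{p^{n_i}}[\xi_j]$ to
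$[\varphi(\xi_i)]$.

By Lemma \ref{blocks} and Proposition \ref{moser} we may therefore assume that
\[
\omega=\sum_{i<j}b_{ij}\,dx_i\wedge dx_j+\sum_{i<j}b'_{ij}\,\xi_i\wedge\xi_j ,
\]
where the indices are partitioned into blocks as in the lemma. The height is constant on each block $I$; call
it $n_I$. Give all variables of $I$ the same degree $d_I$. Then $\omega$ has degree $c$ provided that
\[
d_I+d_J=c\ \text{ if $b$ joins $I$ and $J$},\qquad
p^{n_I}d_I+p^{n_J}d_J=c\ \text{ if $b'$ joins $I$ and $J$}.
\]
With $q$ blocks there are at most $q$ equations in the $q+1$ unknowns $d_I$ and $c$. So there is a nonzero
integer solution, and in it the $d_I$ cannot all vanish.

\emph{Hamiltonian algebras of the second type.} As in Lemma \ref{curv}(3), assume that $\zeta\in V$, say
$\zeta\in V_s\setminus V_{s+1}$. Insert $V_{s+1}+F\zeta$ into the flag of $V$. An admissible linear substitution
adapted to this finer flag gives
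\[
\omega(0)=\sum dx_i\wedge dx_{i^*},\qquad \zeta\in F\,dx_l+V_{s+1},\qquad n_l=s,
\]
where the sum is over disjoint pairs.

The substitution $x_l\mapsto x_l+\sum_{n_j>s}c_jx_j^{(p)}$ is admissible and preserves $\omega(0)$. By
\eqref{kappa} we can choose the $c_j$ so that $\kappa_j(\zeta)=0$ for all $j\ne l$. After a gauge transformation,
$\zeta$ is then a multiple of $\xi_l$. By Proposition \ref{moser} we may take
$\omega=d_\zeta\bigl(\sum x_i\,dx_{i^*}\bigr)$. In each pair give one variable degree $0$ and the other degree
$1$, with $d_l=0$.
\end{proof}

\begin{thebibliography}{BKK}

\bibitem[BKK]{BKK}
G.~Benkart, A.~I.~Kostrikin and M.~I.~Kuznetsov,
\emph{Finite-dimensional simple Lie algebras with a nonsingular derivation},
J.~Algebra \textbf{171} (1995), 894--916.

\bibitem[D1]{D1}
S.~P.~Demushkin, \emph{Cartan subalgebras of the simple Lie $p$-algebras $W_n$ and $S_n$},
Siberian Math. J. \textbf{11} (1970), 233--245.

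\bibitem[D2]{D2}
S.~P.~Demushkin, \emph{Cartan subalgebras of simple nonclassical Lie $p$-algebras},
Math. USSR Izv. \textbf{6} (1972), 905--924.

\bibitem[K]{K}
M.~I.~Kuznetsov, \emph{Simple modular Lie algebras with a solvable maximal subalgebra},
Math. USSR Sbornik \textbf{30} (1976), 68--76.

\bibitem[P]{P}
A.~A.~Premet, \emph{On Cartan subalgebras of Lie $p$-algebras},
Math. USSR Izv. \textbf{29} (1987), 145--157.

\bibitem[PS1]{PS1}
A.~Premet and H.~Strade,
\emph{Simple Lie algebras of small characteristic. III. The toral rank $2$ case},
J.~Algebra \textbf{242} (2001), 236--337.

\bibitem[PS2]{PS2}
A.~Premet and H.~Strade,
\emph{Classification of finite dimensional simple Lie algebras in prime characteristics},
Contemp. Math. \textbf{413} (2006), 185--214.

\bibitem[PS3]{PS3}
A.~Premet and H.~Strade,
\emph{Simple Lie algebras of small characteristic. V. The non-Melikian case},
J.~Algebra \textbf{314} (2007), 664--692.

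\bibitem[PS4]{PS4}
A.~Premet and H.~Strade,
\emph{Simple Lie algebras of small characteristic. VI. Completion of the classification},
J.~Algebra \textbf{320} (2008), 3559--3604; \textsf{arXiv:0711.2899}.

\bibitem[R]{R}
R.~Ree, \emph{On generalized Witt algebras},
Trans. Amer. Math. Soc. \textbf{83} (1956), 510--546.

\bibitem[Sc]{Sc}
R.~Scharlau, \emph{Paare alternierender Formen}, Math. Z. \textbf{147} (1976), 13--19.

\bibitem[Sk]{Sk}
S.~M.~Skryabin, \emph{Classification of Hamiltonian forms over divided power algebras},
Math. USSR Sbornik \textbf{69} (1991), 121--141.

\bibitem[St]{St}
H.~Strade, \emph{Simple Lie Algebras over Fields of Positive Characteristic. I. Structure Theory},
de Gruyter, Berlin, 2004.

\bibitem[Wil]{Wil}
R.~L.~Wilson, \emph{Simple Lie algebras of type $S$}, J.~Algebra \textbf{62} (1980), 292--298.

\bibitem[Win]{Win}
D.~J.~Winter, \emph{On the toral structure of Lie $p$-algebras},
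Acta Math. \textbf{123} (1969), 69--81.

\bibitem[Z]{Z}
P.~Zusmanovich,
\emph{Deformations of $W_1(n)\otimes A$ and modular semisimple Lie algebras with a solvable maximal
subalgebra}, J.~Algebra \textbf{268} (2003), 603--635; \textsf{arXiv:math/0204004}.

\end{thebibliography}
\end{document}
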